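\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\actsfromleft}{\curvearrowright}
\newcommand{\actsfromright}{\curvearrowleft}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\Burn{\mathrm{Burn}}
\def\IJ{\mathrm{IJ}}
\def\JJ{\mathrm{J}}

\title{Irrational divisors and Burnside invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the equivariant birational invariance of the
curve-localized Burnside classes of Kresch, Tanimoto, and Tschinkel. It uses
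neither weak factorization nor resolution of singularities of threefolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This note concerns the main theorem of \cite{KTT}, where Kresch, Tanimoto,
and Tschinkel found a classical counterpart to invariants from \cite{CKK}.

The underlying problem is to distinguish actions of a finite group $G$ up to
equivariant birationality $\sim_G$. Given a curve $C$ of positive genus,
\cite{KTT} attaches to a rationally connected $G$-threefold $X$ a class
$[X\actsfromright G]^C$. It records the fixed curves isomorphic to $C$, the
fixed surfaces ruled over $C$, and the factors $\JJ(C)$ of the intermediate
Jacobian. By \cite[Theorem 4.1]{KTT},
$$
X\sim_G X'\quad\Rightarrow\quad
[X\actsfromright G]^C=[X'\actsfromright G]^C.
$$
The proof there, like that of a special case in the survey \cite{survey},
checks one blow-up and leaves the rest to functorial weak factorization
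\cite{AKMW}, \cite{AT}. That theorem rests on canonical resolution of
singularities, birational cobordism, and the factorization of toric maps.

Here, we use the fact that the class ignores rational curves and rational
surfaces. If these are disregarded, birational maps of threefolds can be
factored by the same short induction as those of surfaces. The reason is that
an irrational ruled surface has only one ruling. Our contributions are:
\begin{itemize}
\item Proposition~\ref{prop:factor}: after smooth equivariant blow-ups, two
$G$-birational threefolds have the same irrational divisors;
\item a proof of \cite[Theorem 4.1]{KTT}, for all $G$ and all $C$ of genus
$\ge 1$, in Section~\ref{sect:relations}: threefolds with the same irrational
divisors have the same symbols, term by term.
\end{itemize}
Thus weak factorization is replaced by Zariski's main theorem, the Jacobian
criterion, the resolution of curves, and a remark on correspondences.

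Several ingredients are known. The computation for one blow-up is that of
\cite{KTT}, with its three cases merged into one formula.
Lemma~\ref{lemm:extract} goes back to Zariski and Abhyankar, see \cite{Abh}
and \cite[Lemma 2.45]{KM}. We prove both. The induction imitates
\cite[Section V.5]{Har}, and the use of correspondences follows
\cite[Example 16.1.11]{Fulton} and \cite{BS}. Base curves and contracted
surfaces of positive genus were studied in \cite{Frumkin}, \cite{Lamy}. Such
surfaces were compared with intermediate Jacobians, via weak factorization,
in \cite{LamySebag}, \cite{LinShinder}. Strong factorization for threefolds
has recently been announced in \cite{Oda}; it relies on toroidalization and
is not used here.

\section{Generalities}
\label{sect:gen}

\subsection*{Notation}
The ground field is $k=\bC$. Fix a function field $K$ of transcendence degree
$3$, with a faithful action of a finite group $G$. A \emph{model} is a smooth
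projective threefold $X$ with $k(X)=K$, on which $G$ acts regularly. By a
\emph{blow-up} of a model we mean the blow-up of a smooth orbit $Z\cdot G$,
where $Z$ is a point or an irreducible curve. The blow-up is called
\emph{rational} if $Z$ is a point or a rational curve.

Subvarieties are closed and irreducible. For a subvariety $Z$ of a
$G$-variety, let $G_Z$ be the subgroup preserving $Z$, let $H_Z$ be the
subgroup fixing it pointwise, and put $Y_Z:=G_Z/H_Z$.

\subsection*{Intermediate Jacobians}
For rationally connected $X$, the Hodge structure and the cup product on
$\rH^3(X,\bZ)/\mathrm{torsion}$ define a principally polarized abelian
variety $\IJ(X)$, with an action of $G$. We use the following classical
facts, see \cite[Section 3]{CG}:
\begin{itemize}
\item a principally polarized abelian variety is the product of a unique set
of indecomposable principally polarized subvarieties, its \emph{factors};
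\item the Jacobian of a curve of positive genus is indecomposable and, by
Torelli's theorem, determines the curve;
\item blowing up a point does not change $\IJ(X)$, and blowing up a smooth
curve $Z$ replaces it, canonically, by $\IJ(X)\times\JJ(Z)$.
\end{itemize}

\subsection*{Burnside formalism}
A model is in \emph{divisorial form} if, for every subvariety $Z$, the group
$H_Z$ is abelian and each of its characters is the action on $L|_Z$, for some
$G$-linearized line bundle $L$ on $X$. This is \cite[Assumption 2]{BnG}, as
one sees by replacing $Z$ with the component of $X^{H_Z}$ containing it. Such
characters are invariant under conjugation by $G_Z$, so $H_Z$ is central in
$G_Z$. Blow-ups preserve divisorial form, since line bundles pull back and
characters extend from subgroups of abelian groups.

On such a model, let $\beta_Z$ be the sequence of characters of $H_Z$ in the
normal space at the generic point of $Z$. A subvariety $F\ne X$ is a
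\emph{stratum} if all characters in $\beta_F$ are nontrivial. Equivalently,
$F$ is a component of $X^{H_F}$; in particular, it is smooth. The triple
$$
(H_F,Y_F\actsfromleft k(F),\beta_F),
$$
and hence the property of being a stratum, depends only on the local ring
$\cO_{X,F}\subset K$.

\section{Curve-localized Burnside groups}
\label{sect:defn}

We recall the definitions of \cite[Section 3]{KTT}. Fix a smooth projective
irreducible curve $C$, of genus $g\ge 1$.

\subsection*{Generators}
The group $\Burn_3^C(G)$ is generated by symbols
\begin{gather*}
(H,Y\actsfromleft k(C),(b_1,b_2)),\qquad
(H,Y\actsfromleft k(C\times\bP^1),(b)),\\
(H,\JJ(C)\actsfromright Y),
\end{gather*}
taken up to isomorphism of actions, order of characters, and conjugation in
$G$. In the first two, $H\subseteq G$ is abelian, the characters are
nontrivial and generate $H^\vee$, and $Y\subseteq Z_G(H)/H$ acts faithfully.
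In the third, $H\subseteq G$ is arbitrary, and $Y\subseteq N_G(H)/H$ acts on
the polarized Jacobian, faithfully if $g\ge 2$, and through a faithful action
on $C$ if $g=1$.

We make the convention that \emph{an expression of the first or second kind
containing a trivial character is zero}.

\subsection*{Relations}
Let $H$ be central in a subgroup $N\subseteq G$, let $Y=N/H$ act faithfully
on $C$, and let $b_1,b_2$ generate $H^\vee$. The \emph{action construction}
of \cite[Section 2]{BnG} extends the action of $N$ to $k(C)(t)$, so that the
line $k(C)\,t$ is preserved and $H$ acts on $t$ by $b_1-b_2$. By Hilbert's
Theorem 90, the extension is unique up to rescaling $t$. Put
$\overline H:=\ker(b_1-b_2)$ and $\overline Y:=N/\overline H$. One imposes
\begin{equation}
\label{eqn:B}
\begin{split}
(H,Y\actsfromleft k(C),(b_1,b_2))
={}&(H,Y\actsfromleft k(C),(b_1,b_2-b_1))\\
&+(H,Y\actsfromleft k(C),(b_2,b_1-b_2))\\
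&+(\overline H,\overline Y\actsfromleft k(C)(t),(b_1|_{\overline H}))\\
&+(H,\JJ(C)\actsfromright Y).
\end{split}
\end{equation}
The character $b_1|_{\overline H}$ is trivial exactly when $\overline H=1$,
i.e., when $b_1-b_2$ generates $H^\vee$. So for $b_1,b_2\ne0$ this is
relation \textbf{(B2)} of \cite{KTT}. For $\{b_1,b_2\}=\{b,0\}$ with
$b\neq 0$, and for $b_1=b_2=0$, it reads
$$
(H,Y\actsfromleft k(C),(b,-b))+(H,\JJ(C)\actsfromright Y)=0,
\qquad (1,\JJ(C)\actsfromright Y)=0,
$$
respectively; these are \textbf{(B1)} and \textbf{(B3)}.

Let $H_1$ be the kernel of the action of $N$ on $\JJ(C)$. If $g\ge2$, then
$H_1=H$. For $g=1$ there is one more relation, \textbf{(B4)}, imposed on
every symbol of the third kind with $Y=N/H$:
\begin{equation}
\label{eqn:B4}
(H,\JJ(C)\actsfromright N/H)=(H_1,\JJ(C)\actsfromright N/H_1).
\end{equation}

\subsection*{The class of the action}
For a rationally connected model $X$ in divisorial form,
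\begin{equation}
\label{eqn:class}
[X\actsfromright G]^C:=\sum_F(H_F,Y_F\actsfromleft k(F),\beta_F)
+\sum_A(H_A,A\actsfromright Y_A).
\end{equation}
Here $F$ runs over the strata birational to $C$ or to $C\times\bP^1$, and $A$
over the factors of $\IJ(X)$ isomorphic to $\JJ(C)$, one from each $G$-orbit.

\section{Irrational divisors}
\label{sect:divisors}

In this section, models need not be rationally connected or in divisorial
form.

A \emph{divisor of $K$} is the valuation $v$ given by a prime divisor of a
normal variety with function field $K$. It is \emph{irrational} if its
residue field $k(v)$ is not purely transcendental over $k$. It is \emph{on} a
model $X$ if its center on $X$ is a surface. Put
$$
\cD(X):=\{\text{irrational divisors on $X$}\}.
$$
This set is $G$-invariant. For two models, the sets differ in finitely many
elements. A smooth curve $Z\subset X$ defines a divisor $v_Z$, the order of
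vanishing along $Z$, with residue field $k(Z)(t)$. A rational blow-up leaves
$\cD(X)$ unchanged, and any other blow-up adds to it the orbit of $v_Z$.

Let $Z$ be the center of a divisor $v$ on $X$. The \emph{discrepancy}
$a_X(v)$ is the order along $v$ of a generator of $\Omega^3_X$ at the generic
point of $Z$. For instance, $a_X(v_Z)=1$. Suppose that $v$ has center $Z'$ on
a smooth variety $X'$ with function field $K$, and that $X'\dashrightarrow X$
is regular at the generic point of $Z'$. Then $a_X(v)-a_{X'}(v)$ is the value
of $v$ on the Jacobian determinant, an element of $\cO_{X',Z'}$. Since an
\'etale birational morphism is an open immersion,
\begin{equation}
\label{eqn:disc}
a_X(v)\ge a_{X'}(v),\quad\text{with equality only if}\quad
\cO_{X,Z}=\cO_{X',Z'}.
\end{equation}
Choosing $X'$ so that $Z'$ is a surface, we see that $a_X(v)\ge1$ unless $v$
is on $X$.

\begin{lemm}
\label{lemm:extract}
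Let $v$ be an irrational divisor which is not on the model $X$.
\begin{enumerate}
\item After a sequence of blow-ups, $v$ is on the model.
\item After a sequence of rational blow-ups, the center of $v$ is an
irrational curve with smooth orbit.
\item The function field of the center of $v$ on $X$ lies in a subfield
$\kappa_v\subset k(v)$ of transcendence degree $1$ which does not depend
on $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Z$ be the center of $v$. If $Z$ is a curve, blow up orbits of singular
points of $Z\cdot G$ until its strict transform is smooth; this does not
affect $\cO_{X,Z}$. Now blow up $Z\cdot G$. The local ring at the center of
$v$ changes, since the ideal of $Z$ becomes principal. By \eqref{eqn:disc},
the discrepancy drops. So after finitely many repetitions $v$ is on the
model, which proves (1).

At that point $v$ is a component of the last exceptional divisor. Being
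irrational, it is a $\bP^1$-bundle over an irrational curve $B$. Stopping
just before the first blow-up that is not rational, we obtain (2).

The curve $B$ dominates $Z$, so $k(Z)\subseteq\kappa_v:=k(B)$. Suppose that
also $k(v)=k(B')(t)$, for an irrational curve $B'$. Then
$B\times\bP^1\dashrightarrow B'$ is constant on the fibers $\bP^1$, by
L\"uroth's theorem. Thus $k(B')\subseteq k(B)$, with equality by symmetry.
This proves (3).
\end{proof}

\begin{lemm}
\label{lemm:key}
Let $X$ and $X'$ be models with $\cD(X)\subseteq\cD(X')$. Let $Z\subset X$ be
a smooth irrational curve with $v_Z\notin\cD(X')$. Then, after a sequence of
rational blow-ups of $X'$, there is a curve $Z'\subset X'$ with
$$
\cO_{X',Z'}=\cO_{X,Z}.
$$
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:extract}(2), we may assume that the center $Z'$ of $v_Z$
on $X'$ is an irrational curve. We have $a_X(v_Z)=1\le a_{X'}(v_Z)$. By
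\eqref{eqn:disc}, it suffices to show that $X'\dashrightarrow X$ is regular
at the generic point of $Z'$.

Suppose it is not. By Zariski's main theorem, the normalization of the closed
graph in $X'\times X$ contains a surface $E$ dominating $Z'$. The
corresponding divisor $w$ is irrational, since $Z'$ is. It is not on $X'$,
and therefore not on $X$. By Lemma~\ref{lemm:extract}(3), the function fields
of the images of $E$ in $X'$ and in $X$ both lie in $\kappa_w$. So the image
of $E$ in $X'\times X$ is a curve. This is impossible, as normalization is a
finite map.
\end{proof}

\begin{prop}
\label{prop:factor}
For any two models $X$ and $X'$, there are sequences of blow-ups
$\widetilde X\to X$ and $\widetilde X'\to X'$ with
$$
\cD(\widetilde X)=\cD(\widetilde X').
$$
\end{prop}

\begin{proof}
Using Lemma~\ref{lemm:extract}(1), blow up $X'$ until
$\cD(X)\subseteq\cD(X')$. We argue by induction on the size of
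$\cD(X')\setminus\cD(X)$. Let $v$ belong to this set. By
Lemma~\ref{lemm:extract}(2), we may assume that its center on $X$ is an
irrational curve $Z$ with smooth orbit.

We claim that $v_Z\in\cD(X')$. Otherwise, Lemma~\ref{lemm:key} shows that the
center of $v$ on an iterated blow-up of $X'$ is a curve, whereas $v$ is on
$X'$. Hence blowing up $Z\cdot G$ enlarges $\cD(X)$ inside $\cD(X')$.
\end{proof}

\begin{exam}
Lemma~\ref{lemm:key} fails for rational $Z$. If $X\dashrightarrow X'$ is the
Atiyah flop of $Z$, then $v_Z$ has discrepancy $1$ over both models, but the
local rings at its centers differ. Here $k(v_Z)=k(\bP^1\times\bP^1)$, and the
two models contract different rulings.
\end{exam}

\section{Blow-up relations and invariance}
\label{sect:relations}

\begin{theo}[{\cite[Theorem 4.1]{KTT}}]
\label{thm:main}
Let $G$ be a finite group and $C$ a curve of genus $\ge1$. If two smooth
projective rationally connected $G$-threefolds $X$ and $X'$, in divisorial
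form, are equivariantly birational, then
$$
[X\actsfromright G]^C=[X'\actsfromright G]^C\quad\text{in}\quad\Burn_3^C(G).
$$
\end{theo}

\begin{proof}
We view $X$ and $X'$ as models of the same field $K$. By
Proposition~\ref{prop:factor}, it is enough to treat two cases.

\medskip
\noindent
{\bf Case (1)}: $X'$ is the blow-up of $X$ along $Z\cdot G$.

Strata not contained in the center or in the exceptional locus correspond to
each other, with the same local rings. Let $E$ be the exceptional component
over $Z$, i.e., the projectivized normal bundle. A stratum $F\subseteq E$ is
a component of $E^{H_F}$. If $Z$ is a point, then $F$ is a linear subspace of
$\bP^2$. If $Z$ is a curve, write
$$
H=H_Z,\qquad Y=Y_Z,\qquad \beta_Z=(b_1,b_2),
$$
where trivial characters are allowed. An irrational $F$ dominates $Z$, so
$H_F\subseteq H$. Hence either $F=E$, or $b_1\ne b_2$ and $F$ is one of the
sections $F_1,F_2$ given by the eigenbundles of $H$. In particular,
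\begin{equation}
\label{eqn:norat}
\text{for a rational blow-up, $E$ contains no irrational stratum.}
\end{equation}
Together with the facts on $\IJ$ in Section~\ref{sect:gen}, this description
shows that no term of \eqref{eqn:class} changes unless $Z\cong C$.

Let $Z\cong C$. The term that is lost, that of $Z$, is the left side of
\eqref{eqn:B}, with $N=G_Z$. The terms that are gained form the right side:
\begin{itemize}
\item If $b_1\ne b_2$, the sections $F_1,F_2$ are $G_Z$-invariant, as $H$ is
central, and equivariantly isomorphic to $Z$. Their normal characters are
$(b_1,b_2-b_1)$ and $(b_2,b_1-b_2)$.
\item The divisor $E$ has generic stabilizer $\overline H$ and normal
character $b_1|_{\overline H}$. The generic normal space of $Z$ is a sum of
two $G_Z$-invariant lines. (For $b_1\ne b_2$, take the eigenspaces. For
$b_1=b_2$, twist by a linearized line bundle of character $-b_1$ and apply
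Hilbert's Theorem 90 to $Y$.) The ratio $t$ of the two coordinates identifies
$k(E)$ with the action construction.
\item The new factors of $\IJ(X')$ form the orbit of $\JJ(Z)$. It contributes
$(H,\JJ(C)\actsfromright Y)$, by \eqref{eqn:B4} if $g=1$.
\end{itemize}
By our convention, the term of \eqref{eqn:B} attached to $Z$, $F_i$, or $E$
is zero whenever that subvariety is absent or is not a stratum. So the two
classes agree.

\medskip
\noindent
{\bf Case (2)}: $\cD(X)=\cD(X')$.

We show that the sums \eqref{eqn:class} agree term by term. The surfaces
birational to $C\times\bP^1$ are irrational, so they occur on both models,
with the same local rings.

Let $F\cong C$ be a stratum of $X$. Then $v_F\notin\cD(X)=\cD(X')$. By
Lemma~\ref{lemm:key}, $\cO_{X,F}$ is the local ring of a curve on a model
obtained from $X'$ by rational blow-ups. This curve is again an irrational
stratum. By \eqref{eqn:norat}, it descends through each of these blow-ups to
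a stratum with the same local ring. By symmetry, the strata isomorphic to $C$
on $X$ and on $X'$ have the same local rings.

It remains to compare the intermediate Jacobians. Let
$\Gamma\subset X\times X'$ be the closed graph and $\Gamma^t$ its transpose.
They induce $G$-equivariant morphisms $\Gamma_*$ and $\Gamma^t_*$ between the
Hodge structures $\rH^3(X,\bZ)$ and $\rH^3(X',\bZ)$, taken modulo torsion.
These are adjoint for the cup products, so it suffices to show that they are
mutually inverse.

Let $U\subseteq X$ be the largest open subset on which $X\dashrightarrow X'$
is an open immersion, and put $S:=X\setminus U$. Every surface in $S$ is
rational, by hypothesis. So there is a surjection $\widetilde S\to S$ from a
disjoint union of points, smooth projective curves, and iterated blow-ups of
$\bP^2$, and we have $\rH_3(\widetilde S,\bQ)=0$.

Over $U$, both $\Gamma$ and $\Gamma^t$ are the identity correspondence. Hence
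$\Gamma^t\circ\Gamma$ and the diagonal $\Delta_X$ have the same restriction
to $X\times U$. By the localization sequence for Chow groups
\cite[Proposition 1.8]{Fulton}, $\Gamma^t\circ\Gamma-\Delta_X$ is represented
by a cycle on $X\times S$. With rational coefficients, this cycle lifts to
$X\times\widetilde S$. Its action on $\rH^3(X,\bQ)=\rH_3(X,\bQ)$ therefore
factors through $\rH_3(\widetilde S,\bQ)=0$. Thus
$\Gamma^t_*\Gamma_*=\mathrm{id}$, and by symmetry
$\Gamma_*\Gamma^t_*=\mathrm{id}$. We obtain a $G$-equivariant isomorphism
$\IJ(X)\cong\IJ(X')$ of principally polarized abelian varieties, as required.
\end{proof}

\end{document}
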